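\documentclass[10pt,aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ew}[1]{\langle #1\rangle}
\newcommand{\id}{\openone}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal device-independent quantification of steerability in multipartite scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}

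\begin{abstract}
When several parties steer a distant system, the amount of steering depends on whether a hidden-state model lets them share local, quantum, or no-signaling correlations. Wang, Lin, and Chen [arXiv:2609.36907] obtained device-independent (DI) lower bounds on the tripartite steering robustness, but reached the quantum model only through its no-signaling relaxation. Here we find the best possible DI bounds for all three models. For any finite Bell scenario and any split of the parties, we give a hierarchy of semidefinite programs that converges to the least robustness over commuting-operator realizations of the data. For the Mermin--Ardehali--Belinskii--Klyshko and Svetlichny inequalities, we derive this minimum in closed form for every number of parties and every split, and attain it with finite-dimensional strategies. In the 2-steer-1 scenario with quantum responses, a Mermin value $\cM>2\sqrt2$ certifies exactly $(2+\sqrt2)(\cM-2\sqrt2)/12$, where the previous bound was zero, and the Svetlichny bound grows by a factor of about $1.94$. We also obtain optimal bounds on genuine multipartite steering and on the incompatibility of the steering parties' measurements.
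\end{abstract}

\maketitle

\section{Introduction}

The violation of a Bell inequality~\cite{Bell,NLreview} can be established without a model of the apparatus. It therefore serves as a device-independent (DI) certificate for the quantum resources that produced it.

One such resource is steering, the preparation of remote ensembles that no local-hidden-state (LHS) model explains~\cite{WJD}. Its amount can be measured by the steering robustness~\cite{PW}. For two parties, assemblage moment matrices (AMMs) convert observed statistics into lower bounds on this quantity, each computed by a semidefinite program (SDP)~\cite{CBLC16,CBLC18}; see also Ref.~\cite{CS16}.

Wang, Lin, and Chen~\cite{WLC} recently developed such bounds for three parties. When two parties steer a third, the LHS model must specify which correlations the two may share: local, quantum, or no-signaling. Reference~\cite{WLC} identifies the quantum choice as the physically relevant one. Having no SDP for it, that work bounds it through the no-signaling choice, which for the Mermin inequality gives zero at every violation. Its curves are obtained numerically. It leaves open the convergence of the AMM hierarchy, the exclusion of post-quantum assemblages~\cite{Sainz}, and the DI quantification of genuine multipartite steering.

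In this work we determine the optimal bounds. Theorem~\ref{T1} gives an SDP hierarchy that converges to the optimal DI bound for each of the three models, in any finite Bell scenario. Theorem~\ref{T2} evaluates the optimum for the Mermin--Ardehali--Belinskii--Klyshko (MABK)~\cite{MABK} and Svetlichny~\cite{Svet} inequalities, for all numbers of steering and steered parties. For three parties it strictly improves three bounds of Ref.~\cite{WLC} and gives closed forms, with proofs, for the remaining five (Table~\ref{Tab}). It also shows that the linear behavior seen there can fail from five parties on. Finally, we obtain the optimal bound on genuine multipartite steering and replace the square-root bound of Ref.~\cite{WLC} on incompatibility by an exact trade-off. All results are analytic.

Our methods have several precedents. Hidden-state models with quantum responses, and SDP tests of them for a trusted steered party, go back to Ref.~\cite{Cav15}. Reference~\cite{WLC} suggests, without pursuing it, that the hidden variable be absorbed into a separability condition. We do so by combining the Navascu\'es--Pironio--Ac\'in (NPA) hierarchy~\cite{NPA} with symmetric extensions~\cite{DPS} and a de Finetti argument~\cite{deFinetti}. Related combinations have been used for causal networks~\cite{LGG} and for high-dimensional steering with a trusted party~\cite{deGois}. The closed forms use the complex form of Mermin-type inequalities~\cite{Uffink,CHRW} and the reduction to qubit blocks familiar from self-testing~\cite{Bardyn,Kaniewski}. The optimal fidelity with the Greenberger--Horne--Zeilinger (GHZ) state certified by an MABK value is now known for every number of parties~\cite{Kaniewski,Cao,KZ}. Those results concern the entanglement of the state, which bounds the steerability of a given assemblage from above and not from below.

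Sections~\ref{S2} and \ref{S3} set up the Bell and steering scenarios. The hierarchy is constructed in Sec.~\ref{S4}, and the closed forms and their consequences appear in Sec.~\ref{S5}. Section~\ref{S6} lists what remains open. The longer proofs are collected in the appendices.

\section{Bell scenario}\label{S2}

Consider $N\ge3$ parties, each with finitely many settings and outcomes. A \emph{realization} consists of a unit vector $\psi$ in a Hilbert space of any dimension and of positive-operator-valued measures (POVMs) for each party, such that operators of different parties commute. We write $\ew{\cdot}=\bra\psi\cdot\ket\psi$. Tensor-product realizations, with mixed states purified, are a special case.

For the closed forms, party $j$ has two settings and outcomes $\pm1$, described by Hermitian contractions $A^{(j)}_0,A^{(j)}_1$. Put
\begin{equation}\label{beta}
Z_j=\tfrac12\big(A^{(j)}_0+iA^{(j)}_1\big),\qquad Z_T=\prod_{j\in T}Z_j,\qquad
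\beta=2\re\big[e^{i\theta}\ew{Z_1\cdots Z_N}\big].
\end{equation}
The choice $\theta=(3-N)\pi/4$ gives the MABK functional and $\theta=-\pi/4$ gives the Svetlichny functional, both normalized to quantum maximum $1$. Relabeling one party's settings and outcomes shifts $\theta$ by $\pi/2$, so the two are equivalent for even $N$. For $N=3$, the usual Mermin and Svetlichny values are $\cM=4\beta$ and $\cS=4\sqrt2\,\beta$.

\section{Quantum steering in multipartite scenarios}\label{S3}

\subsection{Assemblages and steering robustness}

In the \emph{$k$-steer-$m$ scenario}, the parties $K=\{1,\dots,k\}$ steer the remaining set $S$ of $m=N-k\ge1$ parties. Let $x$ and $a$ be the strings of settings and outcomes of $K$, and let $M_{a|x}$ be the product of the corresponding POVM elements. As part of a realization, the steered system is described by a von Neumann algebra $\cN$ that contains the measurements of $S$ and commutes with those of $K$. In a tensor-product realization, $\cN$ consists of all operators on the Hilbert space of $S$. The assemblage is the family of positive functionals
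\begin{equation}
\rho_{a|x}(B)=\ew{M_{a|x}B},\qquad B\in\cN .
\end{equation}
For tensor-product realizations we identify a functional with its subnormalized density operator, $\rho_{a|x}(B)=\tr(\rho_{a|x}B)$.

Let $R\in\{\Loc,\Qu,\NS\}$ denote the set of local, quantum (commuting-operator), or no-signaling correlations of the $k$ steering parties. All three sets are convex and compact. As in Ref.~\cite{WLC}, the steering robustness with responses in $R$ is
\begin{equation}\label{SR}
\SR^R=\inf\Big\{\sum_\lambda\sigma_\lambda(\id)-1\ :\ \sum_\lambda P_\lambda(a|x)\,\sigma_\lambda\succeq\rho_{a|x}\ \ \forall a,x,\quad P_\lambda\in R,\quad\sigma_\lambda\succeq0\Big\},
\end{equation}
where the sums are finite. Thus $\SR^{\NS}\le\SR^{\Qu}\le\SR^{\Loc}$, with equality for $k=1$. A feasible point of value $t$ is a decomposition
\begin{equation}\label{dec}
\rho_{a|x}=\sum_\lambda P_\lambda(a|x)\,\sigma_\lambda-\tau_{a|x},\qquad \tau_{a|x}\succeq0,
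\end{equation}
in which $\tau=\sum_a\tau_{a|x}$ does not depend on $x$ and $\tau(\id)=t$.

\subsection{The optimal device-independent bound}

By \emph{data} we mean finitely many linear equations on the observed correlations, satisfied by at least one realization. They may fix the full distribution or a single Bell value. The best DI bound is
\begin{equation}
\SR^R_{\DI}=\inf\{\SR^R:\ \text{the realization reproduces the data}\}.
\end{equation}
Measurements may be taken projective here. Indeed, a Naimark dilation attaches local ancillas in a fixed state. On the steering side this leaves the assemblage unchanged. On the steered side, one attaches the same ancilla state to every term of Eq.~\eqref{dec}, so the robustness does not increase.

\section{Assemblage moment matrices}\label{S4}

\subsection{Extended moment matrices}

Let $\cA$ and $\cB$ be the unital $*$-algebras generated by abstract measurement projections of $K$ and of $S$. The only relations are orthogonality and completeness within each measurement, and commutation between parties. For a Hermitian linear functional $\varphi$, define
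\begin{equation}
\chi^{(\ell)}[\varphi]=\sum_{i,j}\ket i\bra j\,\varphi(O_j^\dagger O_i),
\end{equation}
where the $O_i$ run over the words of length at most $\ell$ in the generators of the algebra on which $\varphi$ acts. For $\varphi=\rho_{a|x}$ on $\cB$, these are the AMMs.

We make two changes to the programs of Ref.~\cite{WLC}. First, all the AMMs must derive from one functional $\omega$ on $\cA\otimes\cB$. Second, the hidden-state model becomes one functional $\sigma$ on $\cA^{\otimes\ell}\otimes\cB$, which contains $\ell$ copies of the steering parties. Write $M^{[j]}_{a|x}$ for $M_{a|x}$ in the $j$th copy. The level-$\ell$ program for quantum responses is
\begin{subequations}\label{SDP}
\begin{align}
\SR^{\Qu}_\ell=\inf_{\omega,\sigma}\quad&\sigma(\id)-1\\
\text{s.t.}\quad&\chi^{(\ell+N)}[\omega]\succeq0,\quad\omega(\id)=1,\quad\omega\text{ reproduces the data},\label{SDPb}\\
&\chi^{(\ell+N)}[\sigma]\succeq0,\quad\sigma\text{ is invariant under permutations of the copies},\label{SDPc}\\
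&\chi^{(\ell)}\big[\sigma(M^{[1]}_{a|x}\,\cdot\,)\big]\succeq\chi^{(\ell)}\big[\omega(M_{a|x}\,\cdot\,)\big]\quad\forall a,x.\label{SDPd}
\end{align}
\end{subequations}
The functionals in Eq.~\eqref{SDPd} act on $\cB$. Only words of length at most $2(\ell+N)$ occur, so this is a finite SDP.

For the polytopes $R=\Loc,\NS$, no copies are needed. We take one functional $\sigma_\lambda$ on $\cB$ for each vertex $P_\lambda$ and minimize $\sum_\lambda\sigma_\lambda(\id)-1$. Equation~\eqref{SDPc} becomes $\chi^{(\ell)}[\sigma_\lambda]\succeq0$, and the left side of Eq.~\eqref{SDPd} becomes $\sum_\lambda P_\lambda(a|x)\chi^{(\ell)}[\sigma_\lambda]$. Call the optimum $\SR^R_\ell$. Equation~\eqref{SDPb} implies that the AMMs are positive and consistent, so these two programs are at least as strong as their level-$\ell$ counterparts in Ref.~\cite{WLC}.

\subsection{Convergence}

\begin{theorem}\label{T1}
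For every finite Bell scenario, every $k$-steer-$m$ split, all data, and each $R\in\{\Loc,\Qu,\NS\}$, the sequence $\SR^R_\ell$ is nondecreasing and converges to $\SR^R_{\DI}$.
\end{theorem}

\begin{corollary}\label{C1}
For $k=1$, the original AMM bounds of Refs.~\cite{CBLC16,WLC} also converge to $\SR_{\DI}$.
\end{corollary}

Appendix~\ref{A} proves both statements. Every level bounds the robustness of every tensor-product realization. As for the NPA hierarchy, the limit refers to commuting-operator realizations, which form a larger class in general~\cite{MIP}. For correlations alone, the convergence behind Corollary~\ref{C1} is known~\cite{NCPV,Klep}; the corollary extends it to the robustness. Section~\ref{S5B} shows that it fails for $k=2$.

\section{Device-independent quantification in the $k$-steer-$m$ scenario}\label{S5}

\subsection{Optimal bounds on steering robustness}

From now on the data consist of an MABK or Svetlichny value $\beta\in[0,1]$. Define
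\begin{equation}\label{r}
r=\begin{cases}2^{-k/2},&R=\Loc\text{ or }k=1,\\ 1/2,&R=\Qu,\ k\ge2,\\ 1/\sqrt2,&R=\NS,\end{cases}
\qquad t_*=\frac{1-r}{1+r}.
\end{equation}
We call a case \emph{exceptional} if $m=1$ and one of the following holds:
\begin{itemize}
\item[(E1)] $R=\Qu$;
\item[(E2)] $R=\NS$, $N$ is odd, and the functional is MABK;
\item[(E3)] $R=\Loc$, $N$ is odd, and the functional is Svetlichny.
\end{itemize}
All other cases are \emph{regular}.

\begin{theorem}\label{T2}
For all $N\ge3$, $1\le k<N$, and $R\in\{\Loc,\Qu,\NS\}$, we have $\SR^R_{\DI}=f(\beta)$, where $f$ is as follows.
\begin{itemize}
\item[(a)] In the regular cases, $f(\beta)=\max\{0,(\beta-r)/(1+r)\}$.
\item[(b)] In the exceptional cases with $r\ge1/2$,
\begin{equation}
f(\beta)=t_*\max\Big\{0,\frac{\beta-\beta_0}{1-\beta_0}\Big\},\qquad\beta_0=\sqrt{r^2+(1-r)^2}.
\end{equation}
\item[(c)] In the remaining case, (E3) with $N\ge5$, $f$ vanishes up to $\sqrt2\,r$ and then interpolates linearly between the three points
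\begin{equation}\label{kink}
\big(\sqrt2\,r,\,0\big),\qquad\Big(\frac{\sqrt{1+4r^2}}{1+2r},\,\frac{1-2r}{1+2r}\Big),\qquad(1,\,t_*).
\end{equation}
The slope strictly increases at the middle point.
\end{itemize}
Every value is attained by a finite-dimensional tensor-product realization.
\end{theorem}

The lower bounds are derived in Appendix~\ref{B} and the optimal strategies in Appendix~\ref{C}. Their hidden-state models use only finite-dimensional quantum responses when $R=\Qu$, so the theorem holds for either definition of the quantum set.

In the regular cases, the Bell functional is itself an optimal steering witness. In the exceptional cases it is not. There we build a better witness from the steered party's unknown observables, and we use a constraint that quantum assemblages obey but general no-signaling assemblages do not.

\subsection{The tripartite case}\label{S5B}

\begin{table}[t]
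\caption{Optimal DI bounds for three parties, from Theorem~\ref{T2}, and the bounds of Ref.~\cite{WLC}. Negative values are read as zero, and $\cM_0=4\sqrt{2-\sqrt2}\approx3.06$.}\label{Tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
Scenario&Responses&Inequality&Optimal bound&Ref.~\cite{WLC}\\\hline
2-steer-1&quantum&Mermin&$(2+\sqrt2)(\cM-2\sqrt2)/12$&$0$\\
&quantum&Svetlichny&$(\sqrt2+1)(\cS-4)/12$&$(\sqrt2-1)(\cS-4)/4$\\
&no-signaling&Mermin&$(3-2\sqrt2)(\cM-\cM_0)/(4-\cM_0)$&$0$\\
&no-signaling&Svetlichny&$(\sqrt2-1)(\cS-4)/4$&same, numerically\\
&local&Mermin&$(\cM-2)/6$&numerical curve\\
&local&Svetlichny&$(\sqrt2+1)(\cS-4)/12$&numerical curve\\
1-steer-2&any&Mermin&$(2-\sqrt2)(\cM-2\sqrt2)/4$&same, numerically\\
&any&Svetlichny&$(\sqrt2-1)(\cS-4)/4$&same, numerically
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{Tab} specializes Theorem~\ref{T2} to $N=3$. With quantum responses, maximal violation of either inequality certifies a robustness of $1/3$. For the Svetlichny inequality, the gain over Ref.~\cite{WLC} is a factor $(3+2\sqrt2)/3\approx1.94$ at every violation. The optimum there equals the one for local responses, so granting the steering parties quantum correlations costs nothing.

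The third row concerns a quantity that Ref.~\cite{WLC} does treat directly. Its bound vanishes at every level, because a Popescu--Rohrlich box shared by the steering parties reaches $\cM=4$ without steering. That assemblage has no quantum realization. Among quantum realizations, $\SR^{\NS}>0$ is certified exactly when $\cM>\cM_0$, and the bound reaches $3-2\sqrt2$. Hence the 2-steer-1 AMM hierarchy does not converge to the optimal bound, while the hierarchy of Theorem~\ref{T1} does.

With more parties the curves need not be linear. For the 4-steer-1 Svetlichny test with local responses, the points of Eq.~\eqref{kink} are $(\sqrt2/4,0)$, $(\sqrt5/3,1/3)$, and $(1,3/5)$.

\subsection{Genuine multipartite steering}

Here and in Sec.~\ref{S5D} we consider tensor-product realizations. Following Ref.~\cite{Cav15}, call an assemblage biseparable if the steering parties can produce it by local measurements on a mixture of states, each of which is a product across some cut of the $N$ parties. Let $\SR^{\rm G}$ be the infimum of $t\ge0$ such that $\rho_{a|x}\preceq(1+t)\rho^{\rm bs}_{a|x}$ for some biseparable assemblage $\rho^{\rm bs}$.

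\begin{corollary}\label{C2}
For every split and either functional, the least $\SR^{\rm G}$ compatible with $\beta$ is
\begin{equation}
\max\Big\{0,\frac{\sqrt2\,\beta-1}{\sqrt2+1}\Big\}.
\end{equation}
\end{corollary}

The threshold $1/\sqrt2$ is the known biseparable bound~\cite{WW}, and Roy~\cite{Roy} has used it to decide when unsharp Pauli measurements can reveal genuine multipartite steering. Corollary~\ref{C2}, proved in Appendix~\ref{D}, gives the amount certified above the threshold.

\subsection{Implications for measurement incompatibility}\label{S5D}

The incompatibility robustness $s_j$ of party $j$ is the least $s\ge0$ such that the pair $(A^{(j)}_x+sN_x)/(1+s)$, $x=0,1$, is jointly measurable for some Hermitian contractions $N_0,N_1$. DI bounds on it in bipartite tests are given in Refs.~\cite{CBLC16,CS16,CMBC}. Define
\begin{equation}
\eta(s)=\min\Big\{1,\ \frac{1+s}{\sqrt2}+s\Big\},
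\end{equation}
which increases strictly until it reaches $1$ at $s=3-2\sqrt2$.

\begin{theorem}\label{T3}
Let $k\le N-1$ for the MABK functional, or $k\le N-2$ for the Svetlichny functional. Every realization satisfies
\begin{equation}\label{IR}
\beta\le\prod_{j=1}^k\eta(s_j).
\end{equation}
For each $(s_1,\dots,s_k)\in[0,3-2\sqrt2]^k$, equality holds in some qubit realization with these robustnesses.
\end{theorem}

See Appendix~\ref{D} for the proof. The product of sharpnesses is familiar for unsharp Pauli pairs~\cite{Roy}, whereas Eq.~\eqref{IR} holds for arbitrary POVMs. For the Mermin inequality and two steering parties, it gives the optimal bound
\begin{equation}\label{IR2}
\max\{s_1,s_2\}\ge(\sqrt2-1)\big(\sqrt{\cM/2}-1\big).
\end{equation}
Even with the optimal $\SR^{\Loc}$ of Table~\ref{Tab}, the square-root relation of Ref.~\cite{WLC} gives only $\sqrt{(\cM+4)/6}-1$. As a function of $\sqrt{\cM}$, that expression is convex and Eq.~\eqref{IR2} is linear. They agree at $\cM=2$, and at $\cM=4$ they equal $2/\sqrt3-1$ and $3-2\sqrt2$, respectively. Equation~\eqref{IR2} is therefore strictly stronger for all $2<\cM\le4$.

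\section{Conclusion}\label{S6}

We have characterized the optimal DI bound on multipartite steering robustness as the limit of an SDP hierarchy, for local, quantum, and no-signaling responses. For the MABK and Svetlichny inequalities we have computed it for all numbers of parties and all splits.

Some questions remain. Theorem~\ref{T1} gives no rate of convergence, and we do not know whether a finite level reproduces Theorem~\ref{T2} in every case. The closed forms use a single Bell value, and the full distribution may certify more. Theorem~\ref{T3} does not cover the Svetlichny inequality with odd $N$ and $k=N-1$, or the trade-off among all $N$ parties.

\appendix

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}\label{A}

We treat $R=\Qu$ and indicate the changes for the polytopes at the end.

\emph{Step 1: each level is a lower bound.} Take a projective realization of the data and a feasible point $\{P_\lambda,\sigma_\lambda\}$ of Eq.~\eqref{SR}. The realization defines $\omega$. Each $P_\lambda$ has a projective realization, which gives a positive normalized functional $\varphi_\lambda$ on $\cA$ with $\varphi_\lambda(M_{a|x})=P_\lambda(a|x)$. Then $\sigma=\sum_\lambda\varphi_\lambda^{\otimes\ell}\otimes\sigma_\lambda$ satisfies Eqs.~\eqref{SDPc} and \eqref{SDPd} with the same objective value. Thus $\SR^{\Qu}_\ell\le\SR^{\Qu}_{\DI}$. The right side is finite: if there are $D$ outcome strings, the uniform response with hidden state $D\sum_a\rho_{a|x}$ is feasible. Restriction to fewer copies and shorter words shows that the sequence is nondecreasing. Let $t_\infty$ be its limit.

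\emph{Step 2: limiting functionals.} Choose at each level a feasible point within $1/\ell$ of the optimum. For a generator $E$ and a word $O$ shorter than the order of the moment matrix, positivity on $(\id-E)O$ gives $\sigma(O^\dagger EO)\le\sigma(O^\dagger O)$. By induction and the Cauchy--Schwarz inequality, all moments of $\sigma$ are bounded in modulus by $\sigma(\id)$. Likewise those of $\omega$ are bounded by $1$.

A diagonal subsequence therefore converges on every word. The limits are a positive normalized functional $\omega$ on $\cA\otimes\cB$ that reproduces the data, and a positive permutation-invariant functional $\sigma$ on $\cA^{\otimes\infty}\otimes\cB$. They satisfy
\begin{equation}\label{lim}
\sigma(\id)=1+t_\infty,\qquad\sigma(M^{[1]}_{a|x}b^\dagger b)\ge\omega(M_{a|x}b^\dagger b)\quad\forall b\in\cB.
\end{equation}

\emph{Step 3: the hidden variable.} Work in the Gelfand--Naimark--Segal (GNS) representation of $\sigma$, with cyclic vector $\xi$. The generators act as projections, so all operators are bounded. Consider the averages $n^{-1}\sum_{j\le n}M^{[j]}_{a|x}$.

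Let the polynomial $O$ involve only $\cB$ and the first $d$ copies. By symmetry, the vectors $M^{[j]}_{a|x}O\xi$ with $j>d$ have a common squared norm $\alpha$ and a common mutual inner product $\alpha'$. The averages of the first $n$ and the first $n'$ of these vectors are thus at squared distance $(\alpha-\alpha')|1/n-1/n'|$. The omitted $d$ terms contribute $O(d/n)$. Since the vectors $O\xi$ are dense, the averaged operators, which are contractions, converge strongly to Hermitian operators $W_{a|x}$.

Each generator commutes with all but at most one term of an average. Hence the $W_{a|x}$ commute with every generator, and so with one another. Symmetry also gives
\begin{equation}\label{W}
\sigma(M^{[1]}_{a|x}b)=\bra\xi W_{a|x}b\ket\xi\qquad\forall b\in\cB .
\end{equation}
Suppose that $\sum c_{ax}P(a|x)\le c_0$ holds on $\Qu$. Every unit vector defines a quantum correlation for the $j$th copy, so $\sum c_{ax}M^{[j]}_{a|x}\preceq c_0\id$. The same inequality then holds for the $W_{a|x}$. As $\Qu$ is closed and convex, it contains their joint spectrum.

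\emph{Step 4: a finite model.} Split the joint spectrum into finitely many cells of diameter at most $\delta$ in the maximum norm. Let $\Pi_\lambda$ be their spectral projections, and pick a point $P_\lambda\in\Qu$ in each cell. The functionals $\sigma_\lambda(b)=\bra\xi\Pi_\lambda b\ket\xi$ are positive on $\cB$, and $W_{a|x}\preceq\sum_\lambda[P_\lambda(a|x)+\delta]\Pi_\lambda$. Equations~\eqref{lim} and \eqref{W} give
\begin{equation}\label{fin}
\omega(M_{a|x}\,\cdot\,)\preceq\sum_\lambda P_\lambda(a|x)\,\sigma_\lambda+\frac1D\Big(\delta D\sum_\lambda\sigma_\lambda\Big)\quad\text{on }\cB .
\end{equation}
The last term has the uniform response. The right side is thus a model with quantum responses and total weight $(1+\delta D)(1+t_\infty)$.

\emph{Step 5: a realization.} Take the direct sum of the GNS representations of all positive functionals on $\cA\otimes\cB$. Let $\psi$ be the vector of $\omega$, and let $\cN$ be the von Neumann algebra generated by $\cB$. This is a realization of the data.

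A positive functional on $\cB$ extends to $\cA\otimes\cB$ by tensoring with a deterministic strategy. It is therefore a vector functional in this representation, and has a unique normal extension to $\cN$, which is positive. Apply this to the $\sigma_\lambda$ and to the difference of the two sides of Eq.~\eqref{fin}. By uniqueness, Eq.~\eqref{fin} holds on $\cN$. Letting $\delta\to0$ gives $\SR^{\Qu}_{\DI}\le t_\infty$.

For $R=\Loc,\NS$, Step 1 follows by decomposing each response into vertices. Step 2 yields the hidden states directly, and Step 5 applies unchanged. \hfill$\blacksquare$

\medskip
\emph{Proof of Corollary~\ref{C1}.} For the AMM programs with $k=1$, Step 2 yields hidden states and positive functionals $\rho_{a|x}$ on $\cB$ whose sum $\rho=\sum_a\rho_{a|x}$ is independent of $x$. Let $\xi$ be the GNS vector of $\rho$. Since $\rho_{a|x}\preceq\rho$, the form $(b\xi,b'\xi)\mapsto\rho_{a|x}(b^\dagger b')$ defines a positive contraction $E_{a|x}$ that commutes with $\cB$, and $\sum_aE_{a|x}=\id$. Dilating these POVMs gives a functional $\omega$ with $\omega(M_{a|x}\,\cdot\,)=\rho_{a|x}$. Step 5 completes the proof. \hfill$\blacksquare$

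\section{Proof of the lower bounds in Theorem~\ref{T2}}\label{B}

\subsection{Preliminary estimates}

Write $[a]=a_1\cdots a_k$ and $|x|=\sum_jx_j$. For a response $P$ and an assemblage $\rho$, set
\begin{equation}
z(P)=2^{-k}\sum_{a,x}i^{|x|}[a]\,P(a|x),\qquad
J_\rho=2^{-k}\sum_{a,x}i^{|x|}[a]\,\rho_{a|x}=\tfrac12\big(J^0_\rho+iJ^1_\rho\big).
\end{equation}
The Hermitian functionals $J^0_\rho$ and $J^1_\rho$ collect the terms with even and odd $|x|$. Each is an average of functionals $\pm\sum_a[a]\rho_{a|x}$. For a realization, $J_\rho(B)=\ew{Z_KB}$, and so $\beta=2\re[e^{i\theta}J_\rho(Z_S)]$.

Let $w(F)=\sup_{\|\phi\|=1}|\bra\phi F\ket\phi|$ be the numerical radius. Call $F$ \emph{admissible} if $F^\dagger F+FF^\dagger\preceq\id$. Each $Z_j$ is admissible, since this sum equals $[(A^{(j)}_0)^2+(A^{(j)}_1)^2]/2$. In particular $\|Z_j\|\le1$, so $Z_T$ is admissible for every nonempty $T$. Part (i) of the next lemma is a form of Uffink's inequality~\cite{Uffink}.

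\begin{lemma}\label{L1}
(i) Let $F_1,F_2$ be admissible and $\|B\|\le1$, with the three operators in mutually commuting $*$-algebras. Then $w(F_1F_2B)\le1/2$.

(ii) For $\tau$ as in Eq.~\eqref{dec} and admissible $F\in\cN$, we have $2|J_\tau(F)|\le t$. Moreover, $|J^\mu_\tau(H)|\le t$ for $\mu=0,1$ and every Hermitian contraction $H\in\cN$.
\end{lemma}

\begin{proof}
(i) For $T=F_1F_2B$ we have $|T|\preceq|F_1||F_2|\preceq(F_1^\dagger F_1+F_2^\dagger F_2)/2$, and similarly for $|T^\dagger|$. Thus $|T|+|T^\dagger|\preceq\id$. The mixed Schwarz inequality~\cite{Kato} states that $|\bra\phi T\ket\phi|^2\le\bra\phi\,|T|\,\ket\phi\,\bra\phi\,|T^\dagger|\,\ket\phi$, and the right side is at most $1/4$.

(ii) For Hermitian $H$ we have $|J^\mu_\tau(H)|\le\tau(|H|)\le\sqrt{t\,\tau(H^2)}$, which gives the second claim. Write $F=H_0+iH_1$ with $H_0,H_1$ Hermitian, so that $H_0^2+H_1^2\preceq\id/2$. Then
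\[
2\re J_\tau(F)=J^0_\tau(H_0)-J^1_\tau(H_1)\le\sqrt{2t\,\tau(H_0^2+H_1^2)}\le t .
\]
Multiplying $F$ by a phase gives the first claim.
\end{proof}

The values of $z(P)$ are now easily bounded. A deterministic party has $Z_j=i^ne^{i\pi/4}/\sqrt2$ for some integer $n$, and every response has $|\re z|,|\im z|\le1/2$. For $R=\Loc,\NS$, it follows that $z(P)$ lies in the square with vertices $i^nz_R$, where
\begin{equation}\label{zR}
z_{\Loc}=2^{-k/2}e^{ik\pi/4},\qquad z_{\NS}=e^{i\pi/4}/\sqrt2 .
\end{equation}
For $R=\Qu$ and $k\ge2$, Lemma~\ref{L1}(i) gives $|z(P)|\le1/2$. In all cases $|z(P)|\le r$.

\begin{lemma}\label{L2}
Suppose Eq.~\eqref{dec} holds, and let $F\in\cN$ be admissible with $w(F)\le1/2$. Then
\begin{equation}
2|J_\rho(F)|\le g(t):=r+(1+r)t .
\end{equation}
\end{lemma}

\begin{proof}
We have $J_\rho=\sum_\lambda z(P_\lambda)\sigma_\lambda-J_\tau$. Since $|\sigma_\lambda(F)|\le\sigma_\lambda(\id)/2$, the sum contributes at most $r(1+t)$. The last term contributes at most $t$ by Lemma~\ref{L1}(ii).
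\end{proof}

\subsection{The regular cases}

If $m\ge2$, Lemmas~\ref{L1}(i) and \ref{L2} with $F=Z_S$ give $\beta\le r+(1+r)t$.

Let $m=1$. Then either $R=\Loc$ and $\theta\equiv(3-N)\pi/4$, or $R=\NS$ and $\theta\equiv-\pi/4$, modulo $\pi/2$. The value of $Z_N$ in any state lies in the square with vertices $i^ne^{i\pi/4}/\sqrt2$. In both cases, the argument of $e^{i\theta}z_Re^{i\pi/4}$ is an odd multiple of $\pi/4$. Checking the vertices of the two squares gives
\begin{equation}\label{reg}
2\big|\re[e^{i\theta}z(P_\lambda)\sigma_\lambda(Z_N)]\big|\le2\cdot\frac r{\sqrt2}\cdot\frac1{\sqrt2}\,\sigma_\lambda(\id)=r\,\sigma_\lambda(\id).
\end{equation}
With Lemma~\ref{L1}(ii), we again get $\beta\le r+(1+r)t$. This proves the lower bound in (a).

\subsection{The exceptional cases}

Now $m=1$ and $k\ge2$. Put $\kappa=e^{-i(\theta+\pi/4)}$. For $0\le t\le t_*$, define
\begin{equation}\label{G}
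h(t)=\min\{1,\,2r+(1+2r)t\},\qquad G(t)=\sqrt{g(t)^2+[h(t)-g(t)]^2}.
\end{equation}
On this interval $g\le h\le2g$, and $g(t_*)=1$.

\emph{Step 1: the function $f$.} If $r\ge1/2$, then $h=1$. So $G$ is the norm of an affine function, hence convex, with $G(0)=\beta_0$ and $G(t_*)=1$.

If $r<1/2$, then $r\le1/4$, because $k$ is even. Now $G$ is convex on each side of $t_1=(1-2r)/(1+2r)$. The points $(G(t),t)$ at $t=0,t_1,t_*$ are those of Eq.~\eqref{kink}. The two chords of $G$ have slopes
\begin{equation}
\mu_1=\frac{\sqrt{1+4r^2}-\sqrt2\,r(1+2r)}{1-2r},\qquad
\mu_2=\frac{(1+r)\big(1+2r-\sqrt{1+4r^2}\big)}{2r}>0 .
\end{equation}
For $r\le1/4$ we have $\sqrt{1+4r^2}\ge1+r^2>1-(2-\sqrt2)r+2\sqrt2\,r^2$, which gives $\mu_1>1$. The inequality $\mu_2<1$ is equivalent to $1+2r^2/(1+r)<\sqrt{1+4r^2}$. After squaring, this reads $1+r+r^2<(1+r)^2$, which is true. The slopes of $f$ are $1/\mu_1<1/\mu_2$.

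In both cases $f$ is continuous, convex, and nondecreasing; we set it to zero for negative arguments. Since $G$ lies below its chords,
\begin{equation}\label{fG}
f(G(t))\le t\qquad(0\le t\le t_*).
\end{equation}

\emph{Step 2: the steered party's observables.} After dilation, the observables $C_0,C_1$ of party $N$ square to $\id$. Then $C_+=(C_0+C_1)/2$ and $C_-=(C_1-C_0)/2$ anticommute, and $C_+^2+C_-^2=\id$. Write $|C_+|=\cos\hat\gamma$ and $|C_-|=\sin\hat\gamma$, with $\hat\gamma$ having spectrum in $[0,\pi/2]$. Set
\begin{equation}
\hat X=\sgn C_+,\qquad\hat Y=\sgn C_-,\qquad F=\tfrac12(\hat X+i\hat Y),
\end{equation}
with $\sgn0=0$. The Hermitian contractions $\hat X,\hat Y\in\cN$ anticommute with each other and commute with $\hat\gamma$. Therefore $(\hat X\cos\phi+\hat Y\sin\phi)^2\preceq\id$ for every $\phi$. It follows that $F$ and $F^\dagger$ are admissible and have numerical radius at most $1/2$. Finally,
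\begin{equation}\label{ZN}
Z_N=e^{i\pi/4}\,\frac{C_++iC_-}{\sqrt2}=e^{i\pi/4}\big[c(\hat\gamma)F+s(\hat\gamma)F^\dagger\big],
\end{equation}
where $c(\gamma),s(\gamma)=(\cos\gamma\pm\sin\gamma)/\sqrt2$, so that $c^2+s^2=1$.

\emph{Step 3: decomposition into blocks.} Partition $[0,\pi/2]$ into finitely many intervals of length at most $\epsilon$, and let $\Pi_j$ be the corresponding spectral projections of $\hat\gamma$. Put $p_j=\ew{\Pi_j}$ and discard the indices with $p_j=0$. The vector $\Pi_j\psi/\sqrt{p_j}$ defines a realization with assemblage $\rho^j_{a|x}=\rho_{a|x}(\Pi_j\cdot\Pi_j)/p_j$. Compressing Eq.~\eqref{dec} in the same way gives a decomposition of $\rho^j$ of value $t^{(j)}=\tau(\Pi_j)/p_j$. Hence $\sum_jp_jt^{(j)}\le t$. Define
\begin{equation}
u_j=\big|2\re[\bar\kappa J_{\rho^j}(F)]\big|,\qquad v_j=\big|2\re[\bar\kappa J_{\rho^j}(F^\dagger)]\big|,\qquad\beta_j=\sqrt{u_j^2+v_j^2}.
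\end{equation}
Replacing $\hat\gamma$ by a constant on each interval changes Eq.~\eqref{ZN} by $O(\epsilon)$ in norm. The Cauchy--Schwarz inequality and $c^2+s^2=1$ then give
\begin{equation}\label{avg}
\beta\le\sum_jp_j\beta_j+O(\epsilon).
\end{equation}

\emph{Step 4: one block.} Lemma~\ref{L2} gives $u_j,v_j\le g(t^{(j)})$. Since $F+F^\dagger=\hat X$ and $F-F^\dagger=i\hat Y$,
\begin{equation}\label{uv}
u_j+v_j=\max\Big\{\big|2\re[\bar\kappa J_{\rho^j}(\hat X)]\big|,\ \big|2\im[\bar\kappa J_{\rho^j}(\hat Y)]\big|\Big\}.
\end{equation}
As $\rho^j$ has a realization and $k\ge2$, Lemma~\ref{L1}(i) gives $w(Z_K\hat X),w(Z_K\hat Y)\le1/2$, and so $u_j+v_j\le1$. This is the constraint that post-quantum assemblages can violate.

In case (E3) we have $\kappa=1$, so Eq.~\eqref{uv} equals $\max\{|J^0_{\rho^j}(\hat X)|,|J^1_{\rho^j}(\hat Y)|\}$. The hidden states contribute at most $2r(1+t^{(j)})$ to this, and the noise at most $t^{(j)}$ by Lemma~\ref{L1}(ii). In the other two cases $h=1$. Thus $u_j+v_j\le h(t^{(j)})$ whenever $t^{(j)}\le t_*$.

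On the polygon $0\le u,v\le g$, $u+v\le h$, the convex function $u^2+v^2$ is largest at the vertex $(g,h-g)$. Hence $\beta_j\le G(t^{(j)})$, and Eq.~\eqref{fG} gives $f(\beta_j)\le t^{(j)}$. If instead $t^{(j)}>t_*$, the same conclusion follows from $\beta_j\le1$ and $f(1)=t_*$.

\emph{Step 5: averaging.} By Eq.~\eqref{avg} and the convexity and monotonicity of $f$,
\begin{equation}
f\big(\beta-O(\epsilon)\big)\le\sum_jp_jf(\beta_j)\le\sum_jp_jt^{(j)}\le t .
\end{equation}
Letting $\epsilon\to0$ and taking the infimum over decompositions gives $\SR^R\ge f(\beta)$. \hfill$\blacksquare$

\section{Strategies that attain Theorem~\ref{T2}}\label{C}

\emph{Step 1: responses.} For $|\re z|,|\im z|\le1/2$, define
\begin{equation}
P_z(a|x)=2^{-k}\big(1+2[a]\re[(-i)^{|x|}z]\big).
\end{equation}
This response is no-signaling, and $z(P_z)=z$. For $k\ge2$ and $|z|=1/2$ it is quantum: measure the Pauli operators $X,Y$ on each qubit of $(\ket{0^k}+2z\ket{1^k})/\sqrt2$.

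For $z=i^nz_{\Loc}$ it is local. To see this, draw $n_1,\dots,n_k\in\mathbb Z_4$ uniformly subject to $\sum_jn_j=n$. Let party $j$ output $(-i)^{x_j}\zeta_j+\text{c.c.}$, where $\zeta_j=i^{n_j}e^{i\pi/4}/\sqrt2$. A product of outputs expands into terms proportional to $i^{\sum_je_jn_j}$ with $e_j\in\{0,\pm1\}$. Such a term averages to zero unless all the $e_j$ are equal. Only the full correlator survives, and it equals $2\re[(-i)^{|x|}z]$.

So for each $R$ there is a $z$ with $|z|=r$ and $P_{i^nz}\in R$ for all $n$. In the exceptional cases, Eq.~\eqref{zR} and the values of $\theta$ show that we may take $z=\kappa r$.

\emph{Step 2: a family of assemblages.} Regard $\ket{0^m},\ket{1^m}$ as a qubit of the steered side, with identity $I$ and $\Sigma=\ket{0^m}\bra{1^m}$. For complex $u,v$, put
\begin{equation}
\rho^{u,v}_{a|x}=2^{-k}\Big\{\tfrac12I+\tfrac12[a]\big[(-i)^{|x|}(u\Sigma^\dagger+v\Sigma)+\text{h.c.}\big]\Big\}.
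\end{equation}
This family is affine in $(u,v)$, with $2J_{\rho^{u,v}}(\Sigma)=u$ and $2J_{\rho^{u,v}}(\Sigma^\dagger)=v$. Let every steering party measure $X,Y$. The state $(\ket{0^k0^m}+e^{i\phi}\ket{1^k1^m})/\sqrt2$ then produces $(u,v)=(e^{i\phi},0)$, and $(\ket{0^k1^m}+e^{i\phi}\ket{1^k0^m})/\sqrt2$ produces $(0,e^{i\phi})$. Mixtures realize every pair with $|u|+|v|\le1$.

\emph{Step 3: unsteerable members.} Mix with equal weights the two responses $P_{\pm z}$, paired with the hidden states $[I\pm(e^{i\phi}\Sigma^\dagger+e^{-i\phi}\Sigma)]/2$. The result is $(u,v)=(ze^{i\phi},ze^{-i\phi})$. Replacing $(z,\phi)$ by $(iz,\phi-\pi/2)$ reverses the sign of $v$ only. By convexity, $(u,0)$ has an LHS model with responses in $R$ whenever $|u|\le r$. In the exceptional cases so does $(\kappa r,\kappa r)$, and hence so does $(\kappa r,\kappa v)$ for $0\le v\le r$.

\emph{Step 4: the regular cases.} Let the steered parties measure $X,Y$, so that $Z_S=\Sigma$. The assemblage $\rho^{\beta e^{-i\theta},0}$ has Bell value $\beta$. It is unsteerable for $\beta\le r$. For $\beta>r$ and $t=(\beta-r)/(1+r)$,
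\begin{equation}\label{mix}
\rho^{\beta e^{-i\theta},0}+t\,\rho^{-e^{-i\theta},0}=(1+t)\,\rho^{re^{-i\theta},0}.
\end{equation}
Hence $\SR^R\le f(\beta)$.

\emph{Step 5: the exceptional cases.} Fix $t\in[0,t_*]$, and abbreviate $g=g(t)$ and $h=h(t)$. The pair $(u,v)=(\kappa g,\kappa(h-g))$ is realizable because $h\le1$. Let party $N$ measure $C_{0,1}=X\cos\gamma\mp Y\sin\gamma$, so that $Z_N=e^{i\pi/4}[c(\gamma)\Sigma+s(\gamma)\Sigma^\dagger]$. Choose $\gamma$ such that $(c,s)=(g,h-g)/G(t)$. Then $\beta=G(t)$. Moreover,
\begin{equation}
\rho^{\kappa g,\,\kappa(h-g)}+t\,\rho^{-\kappa,0}=(1+t)\,\rho^{\kappa r,\,\kappa v'},\qquad v'=\frac{h-g}{1+t}\in[0,r],
\end{equation}
so $\SR^R\le t$.

The choices $t=0$, $t=t_*$ and, in case (c), $t=t_1$ give the vertices of the graph of $f$. The assemblage $\rho^{0,0}$ gives the origin. To reach a point between two neighboring vertices, mix their strategies and give party $N$ a classical flag that says which one is in use. The Bell values average, and the direct sum of the two decompositions is feasible for Eq.~\eqref{SR}. Thus $\SR^R\le f(\beta)$ is achieved for every $\beta\in[0,1]$. With Appendix~\ref{B}, this proves Theorem~\ref{T2}. \hfill$\blacksquare$

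\section{Proofs of Corollary~\ref{C2} and Theorem~\ref{T3}}\label{D}

\emph{Proof of Corollary~\ref{C2}.} Every cut of $N\ge3$ parties has a side $T$ with $|T|\ge2$. Lemma~\ref{L1}(i) gives $w(Z_T)\le1/2$, and the other side has $w(Z_{T^c})\le1/\sqrt2$. Hence biseparable assemblages obey $2|J(Z_S)|\le1/\sqrt2$. Applying Lemma~\ref{L1}(ii) to $\tau_{a|x}=(1+t)\rho^{\rm bs}_{a|x}-\rho_{a|x}$ yields $\beta\le(1+t)/\sqrt2+t$, which is the lower bound.

For attainment, let $|u|\le1/\sqrt2$. By Step 3 of Appendix~\ref{C}, the 1-steer-$(N-1)$ assemblage $\rho^{u,0}$ has an LHS model. It therefore arises from a state that is separable between party $1$ and the rest. Letting parties $2,\dots,k$ measure $X,Y$ on that state produces the $k$-steer-$m$ assemblage $\rho^{u,0}$, which is thus biseparable. Equation~\eqref{mix}, with $r$ replaced by $1/\sqrt2$, gives the matching upper bound. \hfill$\blacksquare$

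\medskip
\emph{Proof of Theorem~\ref{T3}.} Let $K'$ be the set of $j\le k$ with $\eta(s_j)<1$. For $j\in K'$, the definition of $s_j$ gives
\begin{equation}
Z_j=(1+s_j)Z_j^{\rm JM}-s_jZ_j',
\end{equation}
where $Z_j'$ comes from a pair of Hermitian contractions and $Z_j^{\rm JM}$ from a jointly measurable pair. The latter has the form $\sum_{n=0}^3(i^ne^{i\pi/4}/\sqrt2)\,E^{(j)}_n$ for a POVM $\{E^{(j)}_n\}$.

Expand $\beta$ multilinearly. Let $\beta_T$ be the Bell value when the parties in $T\subseteq K'$ use their jointly measurable pairs and the other parties in $K'$ use their primed pairs. Condition on the outcomes of the POVMs $E^{(j)}$ for $j\in T$. If $|T|\le N-2$, Lemma~\ref{L1}(i) applied to the remaining parties gives $|\beta_T|\le2^{-|T|/2}$. If $|T|=N-1$, the functional is MABK by hypothesis, and Eq.~\eqref{reg} with $R=\Loc$ gives the same bound. Therefore
\begin{equation}
\beta\le\sum_{T\subseteq K'}\ \prod_{j\in T}\frac{1+s_j}{\sqrt2}\prod_{j\in K'\setminus T}s_j=\prod_{j=1}^k\eta(s_j).
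\end{equation}

For equality, take the state $(\ket{0^N}+e^{-i\theta}\ket{1^N})/\sqrt2$. Let party $j\le k$ measure $\eta(s_j)X$ and $\eta(s_j)Y$, and let the others measure $X,Y$. Then $\beta=\prod_j\eta(s_j)$. Adding the noise $(-X,-Y)$ with weight $s_j$ turns the pair of party $j$ into $(X,Y)/\sqrt2$. That pair is jointly measurable, with parent POVM $\{(\id\pm X/\sqrt2\pm Y/\sqrt2)/4\}$ and independent signs. So the robustness of party $j$ is at most $s_j$. It cannot be smaller, by Eq.~\eqref{IR} and the strict monotonicity of $\eta$ on $[0,3-2\sqrt2]$. \hfill$\blacksquare$

\end{document}
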